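\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}

\title{The sharp scaling law for the delamination of a compressed film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the von K\'arm\'an model of a compressed film which is clamped along part of its boundary and may debond from a rigid substrate. The energy depends on a thickness $\sigma$ and a bonding strength $\gamma$. Bourne, Conti and M\"uller found the scaling of its minimum in two out of four parameter regimes and left the other two open. We prove that in all regimes the minimum is of order $\min\{1,\sigma+(\sigma\gamma)^{2/3}\}$. This is attained by a branched network of thin channels, which we obtain from a Voronoi diagram by displacement interpolation.
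\end{abstract}

\section{Introduction}
A film deposited on a substrate often ends up in a state of compression. It can relieve this compression by debonding and buckling, and the debonded region then takes many different shapes, see \cite{GO}. When this region is prescribed, it is known from \cite{BCDM,JS} that the minimal von K\'arm\'an energy is linear in the thickness and is reached by wrinkles which refine towards the boundary. When the film has to pay for the area that it debonds, we face instead a free boundary problem. This problem was studied by Bourne, Conti and M\"uller in \cite{BCM}, and our purpose is to determine its scaling law.

Let us describe the model. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be a closed set with non-empty relative interior, along which the film is clamped. The in-plane displacement $u$ and the deflection $w$ range over
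\[
\A=\{(u,w)\in H^1(\Omega;\R^2)\times H^2(\Omega)\,:\, w\ge 0 \text{ in }\Omega,\quad u=0,\ w=0,\ \nabla w=0\text{ on }\Gamma\}.
\]
For a rescaled thickness $\sigma\in(0,1)$, a rescaled bonding strength $\gamma\ge0$ and $U\subset\Omega$, we set
\begin{equation}\label{e:energy}
E(u,w;U)=\int_U|\nabla u+\nabla u^T+\nabla w\otimes\nabla w-\Id|^2+\sigma^2\int_U|\nabla^2w|^2+\gamma\,|U\cap\{w>0\}|
\end{equation}
and $E(u,w)=E(u,w;\Omega)$. The three terms are the stretching, bending and bonding energies. Including a Poisson ratio would change $E$ only by a bounded factor.

For a rectangle clamped along one side, the bounds obtained in \cite{BCM} are
\begin{equation}\label{e:BCM}
\min\{1,\sigma+(\sigma\gamma)^{2/3}\}\ \les\ \inf_\A E\ \les\
\begin{cases}
1&\text{if }\sigma^{-1}\le\gamma,\\
(\sigma\gamma)^{2/5}&\text{if }\sigma^{-4/9}\le\gamma\le\sigma^{-1},\\
\sigma^{1/2}\gamma^{5/8}&\text{if }\sigma^{4/5}\le\gamma\le\sigma^{-4/9},\\
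\sigma&\text{if }\gamma\le\sigma^{4/5}.
\end{cases}
\end{equation}
The second line comes from parallel channels which leave the clamped side at a right angle. The third comes from channels which split gradually as they approach this side. In both of these regimes the two sides of \eqref{e:BCM} differ by a power. For $\gamma=1$, for instance, they are $\sigma^{2/3}$ and $\sigma^{1/2}$. To the best of our knowledge this gap has remained open. Our main theorem closes it.

\begin{thm}\label{thm:main}
For every $\sigma\in(0,1)$ and $\gamma\ge0$,
\begin{equation}\label{e:main}
\inf_\A E\ \sim_{\Omega,\Gamma}\ \min\{1,\ \sigma+(\sigma\gamma)^{2/3}\}.
\end{equation}
\end{thm}

This also determines how much of the film debonds.

\begin{corollary}\label{cor:area}
Let $K\ge1$. Assume that $\gamma\ge\sigma^{1/2}$ and that $\sigma\gamma$ is small enough in terms of $K$, $\Omega$ and $\Gamma$. Then every $(u,w)\in\A$ with $E(u,w)\le K\inf_\A E$ satisfies
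\[
|\{w>0\}|\sim_{K,\Omega,\Gamma}\sigma^{2/3}\gamma^{-1/3}\qquad\text{and}\qquad\sigma^2\int_\Omega|\nabla^2w|^2\sim_{K,\Omega,\Gamma}(\sigma\gamma)^{2/3}.
\]
\end{corollary}

\begin{remark}
The new part of Theorem \ref{thm:main} is the upper bound. It improves \eqref{e:BCM} by a power in the whole range $\sigma^{4/5}\ll\gamma\ll\sigma^{-1}$. In particular there are three regimes rather than four, and bonding starts to affect the scaling at $\gamma\sim\sigma^{1/2}$ rather than at $\gamma\sim\sigma^{4/5}$.
\end{remark}

\begin{remark}
We do not identify the optimal constant in \eqref{e:main}, and we do not claim that minimizers have the precise geometry of the pattern constructed below.
\end{remark}

Let us explain where \eqref{e:main} comes from. A channel of width $a$ which absorbs an excess length $\varphi$ costs about $\sigma^2\varphi a^{-2}+\gamma a$ per unit length. For the best $a$ this is $(\sigma\gamma)^{2/3}\varphi^{1/3}$. This cost is concave in $\varphi$, as in branched transport. The film should therefore use a few large channels in the bulk and let them branch towards $\Gamma$. The difficulty is to make thin channels branch almost without stretching.

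Our approach has parallels in the work of Cosenza, Goldman and Koser \cite{CGK} on a branched transport model for type-I superconductors. They shrink a branched pattern along the McCann interpolation \cite{McCann} of a monotone plan, and control the result through the quantitative injectivity of the interpolation map, see \cite[Lemma 4.1]{CGK}. They also turn a covering of the boundary datum into a local scaling law for the energy in boundary layers, see \cite[Theorem 1.6]{CGK}. The statement of the following result is modeled on that theorem. Here and below,
\[
\Omega_\eps=\{x\in\Omega:\dist(x,\Gamma)<\eps\}\qquad\text{and}\qquad D=1+\diam\Omega .
\]

\begin{thm}\label{thm:upper}
Let $\Omega\subset\R^2$ be any bounded open set and let $\Gamma\subset\partial\Omega$ be compact and non-empty. Assume that for some $\alpha\in[1,4/3)$ and $M>0$,
\begin{equation}\label{e:mink}
|\{x\in\R^2:\dist(x,\Gamma)<r\}|\le Mr^{2-\alpha}\qquad\text{for }r\in(0,1].
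\end{equation}
Then for every $\sigma\in(0,1)$ and $\gamma\ge0$ there are $u\in W^{1,\infty}_{\rm loc}(\R^2;\R^2)$ and $w\in W^{2,\infty}_{\rm loc}(\R^2)$, both vanishing near $\Gamma$, such that $w\ge0$ and
\[
E(u,w;\Omega_\eps)\les_{\alpha,M,D}\ \sigma^{2-\alpha}+(\sigma\gamma)^{2/3}\eps^{4/3-\alpha}\qquad\text{for every }\eps\in[\sigma,D].
\]
\end{thm}

To prove Theorem \ref{thm:upper} we regard $v=x-2u$ as a transport map. We start from the monotone map which sends each cell of a Voronoi diagram to its center, where the cells refine towards $\Gamma$. Displacement interpolation with a small parameter $\lambda$ opens every Voronoi edge into a thin strip and every vertex into a small polygon. The cells are then free of strain and stay bonded, while the strips are compressed in one direction and become channels. The polygons are compressed in all directions. We show in Lemma \ref{lem:junction} that they can still be folded exactly, with finitely many creases. After rounding the creases, a cell of size $R$ costs
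\begin{equation}\label{e:cellcost}
\lambda^3R^2+\sigma^2\lambda^{-2}+\gamma\lambda R^2,
\end{equation}
and it remains to choose $\lambda$ as a function of $R$.

Several ingredients have precedents. The closest construction that we know is due to Bedrossian and Kohn \cite{BK}. For a different model, with a compliant substrate and no boundary, they use a periodic square lattice of blisters with smoothed piecewise affine crossings. Shrinking the cells of a tessellation and folding away the gaps is a known device in origami design \cite{LB,DT}, and so is the use of the incircle to fold a triangle \cite{Lang}. We round creases with the minimal ridge of \cite{Lob,Ven,CM}.

The second local scaling law shows that for Lipschitz boundaries our pattern is optimal in all layers of thickness $\eps\ge\max\{\sigma,\sigma\gamma\}$ at once.

\begin{thm}\label{thm:lower}
Let $\Omega$ and $\Gamma$ be as in Theorem \ref{thm:main}. For every $(u,w)\in\A$ and $\eps\in(0,D]$,
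\begin{equation}\label{e:lower}
E(u,w;\Omega_\eps)\ges_{\Omega,\Gamma}\min\{\eps,\ \sigma+(\sigma\gamma)^{2/3}\eps^{1/3}\}.
\end{equation}
Moreover, there is $c=c(\Omega,\Gamma)>0$ such that if the stretching energy of $(u,w)$ is at most $c$, then
\begin{equation}\label{e:product}
|\{w>0\}|^2\int_\Omega|\nabla^2w|^2\ge c.
\end{equation}
\end{thm}

For a rectangle and $\eps=D$, \eqref{e:lower} is the lower bound of \cite{BCM}. We include a short proof since we need general domains and \eqref{e:product}. It combines slicing with the rigidity of a few segments, in the spirit of \cite{BCM,CCF}.

The plan of the paper is the following. Section \ref{sec:prel} collects what we need about the strain, displacement interpolation and graded Voronoi diagrams. In Section \ref{sec:global} we derive Theorem \ref{thm:main} and Corollary \ref{cor:area} from the two local scaling laws. These are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

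\section{Preliminaries}\label{sec:prel}
In this section we rewrite the stretching energy and build the skeleton of the pattern.

\subsection{Notation}
We write $A\les B$ if $A\le CB$ for a universal constant $C$, and $A\sim B$ if $A\les B\les A$. Further dependencies of $C$ are given as subscripts or announced in the text. The open disc of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Polygons are closed. For a convex polygon $P$, we denote by $\Pi_P$ the nearest point projection onto $P$, and by
\[
N_P(y)=\{x\in\R^2:x\cdot(y'-y)\le0\text{ for all }y'\in P\}
\]
the normal cone at $y\in P$. A side $e$ of $P$ has length $|e|$, midpoint $m_e$, outer unit normal $n_e$ and unit tangent $t_e$.

\subsection{The strain}
With $v=x-2u$, the matrix in the first term of \eqref{e:energy} becomes
\[
S(v,w)=\nabla w\otimes\nabla w-\sym\nabla v,\qquad\text{where }\sym\nabla v=\tfrac12(\nabla v+\nabla v^T).
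\]
The condition $u=0$ reads $v=x$. We call a pair $(v,w)$ \emph{exact} if $S(v,w)=0$ almost everywhere.

\begin{lemma}\label{lem:exact}
An affine pair $(v,w)$ on a non-degenerate triangle is exact if any two vertices $x,x'$ satisfy
\begin{equation}\label{e:tight}
(v(x)-v(x'))\cdot(x-x')=(w(x)-w(x'))^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{e:tight}, the quadratic form of the constant symmetric matrix $S(v,w)$ vanishes in three pairwise non-parallel directions. It is therefore zero.
\end{proof}

\subsection{Displacement interpolation}
A set $\Sigma\subset\R^2\times\R^2$ is monotone if $(x-x')\cdot(y-y')\ge0$ for all $(x,y),(x',y')\in\Sigma$. For $\lambda\in(0,1)$ let $F_\lambda(x,y)=(1-\lambda)x+\lambda y$. Expanding the square, we find that on $\Sigma$
\begin{equation}\label{e:minty}
|F_\lambda(x,y)-F_\lambda(x',y')|^2\ge(1-\lambda)^2|x-x'|^2+\lambda^2|y-y'|^2.
\end{equation}
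This observation goes back to Minty \cite{Minty}. In \cite[Lemma 4.1]{CGK} the first term on the right is used to bound the concentration of the interpolated measure. For us the relevant term is the second one. It shows that $y_\lambda(F_\lambda(x,y))=y$ defines a $\lambda^{-1}$-Lipschitz map $y_\lambda$ on $F_\lambda(\Sigma)$, even when $\Sigma$ comes from a map with jumps. We need the following case.

\begin{lemma}\label{lem:interp}
Let $P$ be a convex polygon. The set $\Sigma_P=\{(x,y):y\in P,\ x\in N_P(y)\}$ is monotone, $F_\lambda(\Sigma_P)=\R^2$, and $y_\lambda(z)=\Pi_P(z/\lambda)$. The plane is tiled by the cones $c+N_P(c)$ at the vertices $c$ of $P$, the half-strips $e+[0,\infty)n_e$, and $P$. On these sets $\nabla\Pi_P$ equals $0$, $t_e\otimes t_e$ and $\Id$, respectively.
\end{lemma}
\begin{proof}
Monotonicity follows by adding the inequalities which define $N_P(y)$ and $N_P(y')$. Given $z\in\R^2$ and $y\in P$, we have $z=F_\lambda(x,y)$ for some $x\in N_P(y)$ if and only if $z/\lambda-y\in N_P(y)$. This means that $y=\Pi_P(z/\lambda)$. The three kinds of pieces correspond to $y$ being a vertex, a point of a side, or an interior point.
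\end{proof}

\subsection{A graded Voronoi diagram}\label{subsec:voronoi}
We begin with a standard quadtree mesh, see \cite{BEG}.

\begin{lemma}\label{lem:mesh}
Let $\rho:\R^2\to(0,\infty)$ be $1$-Lipschitz. There is a locally finite side-to-side tiling $\PP$ of $\R^2$ by squares and right isosceles triangles, in which no two triangles have the same hypotenuse. The diameter $R_P$ and the circumcenter $o_P$ of each tile $P$ satisfy
\[
\rho(o_P)\les R_P\le\rho(o_P)/10.
\]
\end{lemma}
\begin{proof}
Consider the maximal dyadic squares $Q$ whose side length satisfies $10\,\ell(Q)\le\min_Q\rho$. They tile the plane. Since the parent of $Q$ violates this condition, we have $10\,\ell(Q)\le\rho\le23\,\ell(Q)$ on $Q$. The side lengths of two touching squares thus differ at most by a factor $2$.

Cut each $Q$ along its diagonals. If a side of $Q$ borders two smaller squares, join also its midpoint to the center of $Q$. This gives a side-to-side tiling by right isosceles triangles. Those in $Q$ have diameter $\ell(Q)$ or $\ell(Q)/\sqrt2$. Finally, merge any two triangles with the same hypotenuse into a square. This changes neither the diameter nor the circumcenter.
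\end{proof}

Let $e$ be the common side of two tiles $P$ and $P'$. The point $o_P$ lies in $P$, on the perpendicular bisector of $e$. It equals $m_e$ if $e$ is the hypotenuse of $P$, and is at distance $|e|/2$ from $m_e$ otherwise. Hence the \emph{dual edge} $e^*=[o_P,o_{P'}]$ is orthogonal to $e$, contains $m_e$, and has length $|e|/2$ or $|e|$.

An \emph{elementary triangle} of $P$ is a triangle with vertices $c$, $m_e$ and $o_P$, where $e$ is a side of $P$ other than its hypotenuse and $c$ is an endpoint of $e$. A square splits into eight congruent elementary triangles, and a triangular tile into four. All of them are right isosceles, with the right angle at $m_e$. We define
\[
v_0=c\quad\text{on each elementary triangle with vertices }c,\ m_e,\ o_P.
\]
This is the Voronoi map of the vertices of the tiling, although we only use the explicit description. It is locally constant away from the dual edges. On the two sides of $e^*$ its values are the corresponding endpoints of $e$. Near $o_P$ it equals $c$ on $o_P+N_P(c)$, for each vertex $c$ of $P$. Thus $\Sigma_P$ describes the graph of $v_0$ near $o_P$, with the jumps filled in.

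The points $o_P$ are distinct, and dual edges meet only at common endpoints, at an angle of at least $\pi/2$. A tile determines its neighbor across a side up to finitely many choices, and at most eight tiles meet at a vertex. Up to similarities there are therefore finitely many local configurations. Consequently we may fix a universal $\kappa\in(0,1/10]$ such that the discs $B_P=B_{\kappa R_P}(o_P)$ have the following properties:
\begin{itemize}
\item[(V1)] the discs $B_P$ are pairwise disjoint, and $v_0=c$ a.e.\ on $B_P\cap(o_P+N_P(c))$ for each vertex $c$ of $P$;
\item[(V2)] if $e$ is not a side of $P$, then $\dist(e^*,B_P)\ge\kappa|e|$;
\item[(V3)] if $e_1^*$ and $e_2^*$ have no common endpoint, then $\dist(e_1^*,e_2^*)\ge\kappa\max\{|e_1|,|e_2|\}$.
\end{itemize}

\section{From local scaling laws to the global scaling law}\label{sec:global}
We assume Theorems \ref{thm:upper} and \ref{thm:lower} for the moment and deduce the main results.

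\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Omega_D=\Omega$, so the lower bound is \eqref{e:lower} with $\eps=D$. Since $\partial\Omega$ is Lipschitz, \eqref{e:mink} holds with $\alpha=1$. Theorem \ref{thm:upper} with $\eps=D$ then gives $\inf_\A E\les_\Omega\sigma+(\sigma\gamma)^{2/3}$. Finally, $E(0,0)=2|\Omega|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
Constants may depend on $K$, $\Omega$ and $\Gamma$. Let $E_{\rm bo}$ and $E_{\rm be}$ be the bonding and bending energies of $(u,w)$. Since $\gamma\ge\sigma^{1/2}$, Theorem \ref{thm:main} bounds each of the three terms of $E(u,w)$ by $C(\sigma\gamma)^{2/3}$. For small $\sigma\gamma$ we may thus apply \eqref{e:product}, which gives $E_{\rm bo}^2E_{\rm be}\ges(\sigma\gamma)^2$. Hence $E_{\rm bo}\sim E_{\rm be}\sim(\sigma\gamma)^{2/3}$.
\end{proof}

\section{Local scaling laws: the upper bound}\label{sec:upper}
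In this section we prove Theorem \ref{thm:upper}. We first fold a single junction exactly and round its creases. We then connect the junctions by channels and choose their widths.

A \emph{normalized tile} is a square or a right isosceles triangle with diameter $1$ and circumcenter $0$. To each of its sides $e$ we associate $b=|e|/2$ and the coordinates $s=x\cdot n_e$, $y=x\cdot t_e$. Notice that $y=0$ at $m_e$.

\subsection{An exact junction}
\begin{lemma}\label{lem:junction}
Let $P$ be a normalized tile. There is a continuous exact pair $(v^P,w^P)$ on $\R^2$, affine on each of finitely many convex polygonal pieces, such that $w^P\ge0$ and
\begin{equation}\label{e:outside}
v^P=\Pi_P\ \text{ outside }P,\qquad w^P=0\ \text{ on }c+N_P(c),\qquad w^P=b-|y|\ \text{ on }e+[0,\infty)n_e,
\end{equation}
for all vertices $c$ and sides $e$ of $P$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:interp}, \eqref{e:outside} defines a continuous exact pair outside $P$. On each side of $P$ it gives $v^P=x$, while $w^P$ is the distance to the nearer endpoint of that side. We have to extend these values to $P$.

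\medskip
\emph{\textbf{Step 1. One elementary triangle.}}
Let $c,m,o$ be the vertices. Condition \eqref{e:tight} is invariant if $x$, $v$ and $w$ are multiplied by the same factor. We may therefore assume that $|c-m|=|m-o|=1$ and $|c-o|=\sqrt2$. Let $z$ be the center of the incircle and $r=1-1/\sqrt2$ its radius. The tangent segments to the incircle have length $r$ from $m$, and length $1/\sqrt2$ from $c$ and from $o$. Let $q$ be the point where the incircle touches $[m,o]$. Fix a point $p$ of the incircle in the interior of the triangle.

We set $v(x)=x$ for $x\in\{c,m,q,o\}$ and $v(p)=2z-p$, as well as
\[
w(c)=0,\qquad w(m)=1,\qquad w(o)=\sqrt2,\qquad w(q)=w(p)=1/\sqrt2 .
\]
We interpolate affinely on the four triangles with apex $p$ and bases $[c,m]$, $[m,q]$, $[q,o]$, $[o,c]$. These bases have lengths $1$, $1-1/\sqrt2$, $1/\sqrt2$ and $\sqrt2$. These are also the absolute increments of $w$ along them, so \eqref{e:tight} holds on each base. For $x\in\{c,m,q,o\}$ we have
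\[
(v(x)-v(p))\cdot(x-p)=\big((x-z)+(p-z)\big)\cdot\big((x-z)-(p-z)\big)=|x-z|^2-r^2 .
\]
This is the squared length of the tangent from $x$ to the incircle. By our choice of $w$ it equals $(w(x)-w(p))^2$. Hence $(v,w)$ is exact by Lemma \ref{lem:exact}. Clearly $w\ge0$.

\medskip
\emph{\textbf{Step 2. Gluing.}}
We use Step 1 in every elementary triangle of $P$. On their boundaries $v=x$. On $[c,m]$ and $[c,o]$ we have $w=|x-c|$. On $[m,o]$, $w$ is the same function of the distance to $m$ in both adjacent triangles, since these are congruent. The pieces therefore match. Each half of a side of $P$ is a segment $[c,m]$ or, on a hypotenuse, a segment $[c,o]$. Thus they also match the values on $\partial P$.
\end{proof}

\subsection{Ridges and channels}
Fix a smooth even function $f$ such that
\[
f(t)\ge|t|\ \text{ on }\R,\qquad f(t)=|t|\ \text{ for }|t|\ge1,\qquad\int_0^1f'^2=1 .
\]
To obtain it, mollify $|t|$, which makes the integral smaller than $1$, and add a suitable multiple of a non-negative even bump. For $\eta\in(0,1/2)$ let $f_\eta(t)=\eta f(t/\eta)$ and
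\[
g(t)=\tfrac12f_\eta(t+1)-f_\eta(t)+\tfrac12f_\eta(t-1).
\]
This is the tent $(1-|t|)_+$ with its three corners rounded. It is even, supported in $[-2,2]$, and non-negative for small $\eta$. Since $f_\eta'$ is odd and $\int_{-\eta}^\eta f_\eta'^2=2\eta$, rounding a corner preserves the integral of the squared slope. Hence $\int_0^\infty g'^2=1$.

The number $\eta$ is a universal constant. It will be fixed in the proof of Lemma \ref{lem:smooth}, using only the first case of the following computation.

\begin{lemma}\label{lem:profile}
Let $(\mu,\phi)$ be either $(1,f)$ or $(1/2,g)$. Set
\[
\Phi(t)=\int_0^t\phi'^2,\qquad\Psi(t)=\int_{-\infty}^t\big(2\mu\phi\phi'-\tau\phi'^2-(2\mu-1)\Phi\big)\,d\tau .
\]
Let $\delta=\delta(s)$ be smooth and positive on an interval, with $|\delta'|+\delta|\delta''|\les1$. With $t=y/\delta(s)$, define
\[
W(s,y)=\delta^\mu\phi(t),\qquad V(s,y)=\delta^{2\mu-1}\big(\delta'\Psi(t),\,\Phi(t)\big).
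\]
For $|y|\ge\delta/\mu$, the pair $(V,W)$ equals $((0,y),|y|)$ if $\mu=1$, and $((0,\operatorname{sign}y),0)$ if $\mu=1/2$. For $|y|\le\delta/\mu$,
\begin{gather}
|S(V,W)|\les\delta^{2\mu-2}\big(\delta'^2+\delta|\delta''|\big),\label{e:Sprofile}\\
|W|+\delta|\nabla W|+\delta^2|\nabla^2W|\les\delta^\mu,\qquad|V|+\delta|\nabla V|\les\delta^{2\mu-1}.\label{e:Dprofile}
\end{gather}
\end{lemma}
\begin{proof}
For $|t|\ge1/\mu$ we have $\Phi(t)=t$ in the first case and $\Phi(t)=\operatorname{sign}t$ in the second. In both cases the integrand which defines $\Psi$ vanishes there. It is also odd, so $\Psi(t)=0$ for $|t|\ge1/\mu$. This proves the first claim. Next we compute
\begin{gather*}
\partial_yW=\delta^{\mu-1}\phi',\qquad\partial_sW=\delta^{\mu-1}\delta'(\mu\phi-t\phi'),\qquad\partial_yV_2=\delta^{2\mu-2}\phi'^2,\\
\partial_sV_2=\delta^{2\mu-2}\delta'\big((2\mu-1)\Phi-t\phi'^2\big),\qquad\partial_yV_1=\delta^{2\mu-2}\delta'\Psi' .
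\end{gather*}
Thus $\partial_yV_2=(\partial_yW)^2$ and $\partial_yV_1+\partial_sV_2=2\partial_sW\partial_yW$. The only remaining entry of $S(V,W)$ is
\[
(\partial_sW)^2-\partial_sV_1=\delta^{2\mu-2}\Big[\delta'^2\big((\mu\phi-t\phi')^2-(2\mu-1)\Psi+t\Psi'\big)-\delta\delta''\Psi\Big].
\]
This gives \eqref{e:Sprofile}. The bounds \eqref{e:Dprofile} follow from the same formulas and one more differentiation of $W$.
\end{proof}

Consider a segment $e$ of length $2b$, and orthonormal coordinates $(s,y)$ whose $s$-axis is the perpendicular bisector of $e$. Let $(V,W)$ be given by the second case of Lemma \ref{lem:profile} with $\delta=a(s)$. We call
\begin{equation}\label{e:channel}
(v,w)=(m_e+bV,\ \sqrt b\,W)
\end{equation}
the \emph{channel of width $a$} associated with $e$. Its strain is $b\,S(V,W)$. For $|y|\ge2a$ we have $w=0$, and $v$ is the endpoint of $e$ on the corresponding side of the axis.

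\begin{lemma}[Rounded junction]\label{lem:smooth}
Let $P$ be a normalized tile and let $\lambda>0$ be smaller than a universal constant. There are $\hat v\in W^{1,\infty}(\R^2;\R^2)$ and $\hat w\in W^{2,\infty}(\R^2)$ with $\hat w\ge0$, $|\hat v|+|\hat w|+|\nabla\hat v|+|\nabla\hat w|\les1$ and
\begin{equation}\label{e:smooth}
\int_{B_{1/\lambda}}|S(\hat v,\hat w)|^2\les\lambda^3,\qquad\int_{B_{1/\lambda}}|\nabla^2\hat w|^2\les\frac1\lambda,\qquad|B_{1/\lambda}\cap\{\hat w>0\}|\les\frac1\lambda .
\end{equation}
Outside $B_{\kappa/(2\lambda)}$ the pair has the following form. For each side $e$, it is the channel of constant width $b$ in the half-strip $\{s>0,\ |y|\le2b\}$. Away from these half-strips it equals $(c,0)$ on $N_P(c)$.
\end{lemma}
\begin{proof}
The pieces of $(v^P,w^P)$ are the triangles in the proof of Lemma \ref{lem:junction}, the two halves of each half-strip, and the cones. They meet side-to-side. We call their vertices \emph{nodes}. A \emph{crease} is a side across which $\nabla w^P$ jumps. It is either a segment between two nodes or one of the three half-lines $y\in\{0,\pm b\}$ which start on a side $e$ of $P$. Up to isometries there are only two normalized tiles, so all constants which depend on this geometry are universal.

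\medskip
\emph{\textbf{Step 1. The width of the ridges.}}
Fix a smooth $\zeta:(0,\infty)\to(0,1]$ with $\zeta(\tau)=\tau^{2/3}$ near $0$ and $\zeta=1$ on $[\kappa/4,\infty)$. Given a crease, we use in Steps 1--4 coordinates $(s,y)$ in which it is $(0,\ell)\times\{0\}$, with $\ell\le\infty$. We set $d(s)=\min\{s,\ell-s\}$ and
\[
\delta(s)=\eta\big(\lambda s(\ell-s)\big)^{2/3}\quad\text{if }\ell<\infty,\qquad\delta(s)=\eta\,b\,\zeta(\lambda s)\quad\text{if }\ell=\infty .
\]
In both cases, with constants independent of $\eta$,
\begin{equation}\label{e:delta}
\delta\sim\eta\min\{\lambda d,1\}^{2/3}\qquad\text{and}\qquad d|\delta'|+d^2|\delta''|\les\delta .
\end{equation}
The \emph{ridge} around the crease is the set $\{d(s)>\lambda^2/4,\ |y|\le\delta(s)\}$. On the ridge we have $(\lambda d)^{2/3}\les d$, so that
\begin{equation}\label{e:thin}
\delta\les\eta\min\{d,1\}\qquad\text{and}\qquad|\delta'|+\delta|\delta''|\les1 .
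\end{equation}
For small $\eta$ the ridges are therefore pairwise disjoint, and each lies in the two pieces adjacent to its crease. Their ends $\{d=\lambda^2/4,\ |y|\le\delta\}$ lie in the discs $B_{\lambda^2/2}(z)$ around the nodes $z$.

\medskip
\emph{\textbf{Step 2. Rounding the creases.}}
On a ridge, $w^P$ is the sum of an affine function, with gradient $\xi$, and of $k|y|$, where $k\ne0$. Let $(V,W)$ be given by the first case of Lemma \ref{lem:profile}, and let $(V^0,W^0)=((0,y),|y|)$. On the ridge we set
\[
\tilde w=w^P+k(W-W^0),\qquad\tilde v=v^P+k^2(V-V^0)+2k(W-W^0)\,\xi .
\]
Outside the ridges we keep $(v^P,w^P)$. Away from the discs $B_{\lambda^2/2}(z)$, $\tilde v$ is then Lipschitz and $\tilde w$ is smooth.

On the ridge we have $\nabla w^P=\xi+k\nabla W^0$ and $\nabla\tilde w=\xi+k\nabla W$. The terms of the strain which are linear in $\xi$ cancel, and we obtain
\begin{equation}\label{e:gauge}
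S(\tilde v,\tilde w)=S(v^P,w^P)+k^2S(V,W)-k^2S(V^0,W^0)=k^2S(V,W).
\end{equation}
By \eqref{e:Dprofile}, we also have there
\begin{equation}\label{e:ridgebounds}
|\tilde v-v^P|+|\tilde w-w^P|\les\delta,\qquad|\nabla\tilde v|+|\nabla\tilde w|\les1,\qquad|\nabla^2\tilde w|\les1/\delta .
\end{equation}

Let us check that $\tilde w\ge0$. If $k>0$, this follows from $W\ge W^0$. If $k<0$, then $w^P$ is positive on the open crease, since $0\le w^P(s,y)+w^P(s,-y)=2w^P(s,0)+2k|y|$ for small $y$. Being affine along the crease, it satisfies $w^P(s,0)\ges\min\{d,1\}$. By \eqref{e:thin} and \eqref{e:ridgebounds}, $\tilde w\ge w^P(s,0)-C\delta\ge0$ for small $\eta$. We now fix $\eta$.

\medskip
\emph{\textbf{Step 3. The nodes.}}
For small $\lambda$ the discs $B_{\lambda^2}(z)$ are disjoint. In each of them take a smooth cut-off $\chi$ with values in $[0,1]$ and $|\nabla^j\chi|\les\lambda^{-2j}$ for $j=1,2$. We ask that it vanishes near the closure of $B_{\lambda^2/2}(z)$ and equals $1$ near $\partial B_{\lambda^2}(z)$. We set
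\[
\hat v=v^P+\chi(\tilde v-v^P),\qquad\hat w=(1-\chi)\,w^P(z)+\chi\tilde w .
\]
Elsewhere we let $(\hat v,\hat w)=(\tilde v,\tilde w)$. Then $\hat w\ge0$. In $B_{\lambda^2}(z)$ we have $|\tilde v-v^P|+|\tilde w-w^P(z)|\les\lambda^2$. Hence $|\nabla\hat v|+|\nabla\hat w|\les1$ and $|\nabla^2\hat w|\les\lambda^{-4/2}+\chi|\nabla^2\tilde w|$ in this disc, whose area is $\pi\lambda^4$.

\medskip
\emph{\textbf{Step 4. Energy estimate.}}
By \eqref{e:gauge}, \eqref{e:Sprofile} and \eqref{e:delta}, the strain on a ridge is at most $C(\delta/d)^2$. Adding the contributions of the nodes and of the ridges, we find
\begin{align*}
\int_{B_{1/\lambda}}|S(\hat v,\hat w)|^2&\les\lambda^4+\int_0^{2/\lambda}\frac{(\lambda s)^{10/3}}{s^4}\,ds\les\lambda^3,\\
\int_{B_{1/\lambda}}|\nabla^2\hat w|^2&\les1+\int_0^{2/\lambda}\frac{ds}{(\lambda s)^{2/3}}\les\frac1\lambda .
\end{align*}
The set $\{\hat w>0\}$ lies within a bounded distance of at most four half-lines. This gives the last bound in \eqref{e:smooth}.

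\medskip
\emph{\textbf{Step 5. The far field.}}
We return to the coordinates associated with a side $e$. For small $\lambda$, the only ridges which reach beyond $B_{\kappa/(2\lambda)}$ are those around half-lines, and there $\delta=\eta b$. In the half-strip over $e$ this gives $\hat w=b\,g(y/b)$. Since $\delta'=0$ and $\xi$ is parallel to $t_e$, the function $\hat v-m_e$ depends only on $y$ and is parallel to $t_e$. The pair is exact by \eqref{e:gauge} and \eqref{e:Sprofile}, and $\hat v=m_e-b\,t_e$ for $y=-2b$. Hence $\hat v=m_e+b\,\Phi(y/b)\,t_e$ with $\Phi(t)=\int_0^tg'^2$. This is \eqref{e:channel} with $a=b$. Away from the half-strips, \eqref{e:outside} is unchanged.
\end{proof}

\subsection{The network}
We now prove \eqref{e:cellcost}, allowing $\lambda$ to vary from one tile to the next.

\begin{proposition}\label{prop:network}
There is a universal $\lambda_*\in(0,1)$ with the following property. Let $\PP$ be a tiling as in Lemma \ref{lem:mesh}. Let $\lambda_P\in(0,\lambda_*]$ satisfy $\lambda_P\le2\lambda_{P'}$ whenever $P$ and $P'$ share a side. Then there are $v\in W^{1,\infty}_{\rm loc}(\R^2;\R^2)$ and $w\in W^{2,\infty}_{\rm loc}(\R^2)$, with $w\ge0$, such that for every $P\in\PP$,
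\begin{equation}\label{e:tile}
\int_P|S(v,w)|^2\les\lambda_P^3R_P^2,\qquad\int_P|\nabla^2w|^2\les\lambda_P^{-2},\qquad|P\cap\{w>0\}|\les\lambda_PR_P^2,
\end{equation}
and
\begin{equation}\label{e:pointwise}
|v-x|+w\les R_P,\qquad|\nabla v|+|\nabla w|^2\les\lambda_P^{-1}\qquad\text{on }P.
\end{equation}
\end{proposition}
\begin{proof}
\emph{\textbf{Step 1. Junctions.}}
Fix $P$ and write $R=R_P$, $\lambda=\lambda_P$. Apply Lemma \ref{lem:smooth} to $(P-o_P)/R$. For $x\in B_P$ set
\begin{equation}\label{e:rescale}
v(x)=o_P+R\,\hat v(\hat x),\qquad w(x)=\sqrt\lambda\,R\,\hat w(\hat x),\qquad\hat x=\frac{x-o_P}{\lambda R}.
\end{equation}
Away from the ridges, the nodes and the small copy of $P$, this is the map $y_\lambda$ of Lemma \ref{lem:interp}, centered at $o_P$. We have $S(v,w)=\lambda^{-1}S(\hat v,\hat w)$ and $\nabla^2w=\lambda^{-3/2}R^{-1}\nabla^2\hat w$, while areas are multiplied by $\lambda^2R^2$. Lemma \ref{lem:smooth} thus gives \eqref{e:tile} and \eqref{e:pointwise} with the domain $P$ replaced by $B_P$.

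\medskip
\emph{\textbf{Step 2. Channels.}}
Let $e$ be the common side of $P$ and $P'$, and let $b=|e|/2\sim R$. Choose coordinates in which $e^*=[0,L]\times\{0\}$, with $o_P$ at the origin. Recall that $L\in\{b,2b\}$. Let $a$ be smooth and monotone, equal to $\lambda_Pb$ on $[0,L/3]$ and to $\lambda_{P'}b$ on $[2L/3,L]$, and such that $|a'|+b|a''|\les\lambda$. On
\[
T_e=\{0\le s\le L,\ |y|\le2a(s)\}
\]
we consider the channel \eqref{e:channel} of width $a$. Since $a\sim\lambda R$, Lemma \ref{lem:profile} gives
\[
|S(v,w)|\les\frac ba\big(a'^2+a|a''|\big)\les\lambda,\qquad|\nabla^2w|^2\les\frac b{a^3}\les\frac1{\lambda^3R^2},\qquad|T_e|\les\lambda R^2 .
\]
Together with \eqref{e:Dprofile}, this yields \eqref{e:tile} and \eqref{e:pointwise} with the domain $P$ replaced by $T_e$.

\medskip
\emph{\textbf{Step 3. Gluing.}}
Let $G$ be the complement of the union of the closed discs of center $o_P$ and radius $\kappa R_P/2$. The strip $T_e$ lies within distance $\lambda_*|e|$ of $e^*$. By (V2), (V3) and the bound on the angles between dual edges, we may choose $\lambda_*$ so small that the sets $T_e\cap G$ are pairwise disjoint and $T_e$ meets $B_P$ only if $e$ is a side of $P$.

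In $G$ we use the channels of Step 2 on the strips $T_e$, and the exact pair $(v_0,0)$ elsewhere. These match along $|y|=2a$, because the values of $v_0$ on the two sides of $e^*$ are the endpoints of $e$. In $B_P$ we use \eqref{e:rescale}. Since $\kappa R_P\le\sqrt2|e|/10\le L/3$, we have $a=\lambda_Pb$ on $T_e\cap B_P$. By (V1) and the last part of Lemma \ref{lem:smooth}, the two definitions therefore agree on the annulus $G\cap B_P$.

We obtain a pair on $\R^2$ with the stated regularity. Each tile meets a bounded number of discs and strips, all with comparable values of $R$ and $\lambda$. Outside them the strain and $w$ vanish, and $|v_0-x|\le R_P$ on $P$. The claim thus follows from Steps 1 and 2.
\end{proof}

\subsection{Refinement towards the boundary}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Constants may now depend on $\alpha$, $M$ and $D$.

\medskip
\emph{\textbf{Step 1. Choice of the parameters.}}
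Let $r_1=\sigma\gamma^{-1/2}$, with $r_1=\infty$ if $\gamma=0$, and let $r_0=\min\{\sigma,r_1\}$. For $\gamma>0$ we have
\begin{equation}\label{e:r1}
\sigma^2r_1^{-4/3}=\gamma r_1^{2/3}=(\sigma\gamma)^{2/3}.
\end{equation}
For $\gamma=0$ the corresponding terms below are absent. We apply Lemma \ref{lem:mesh} to $\rho=r_0+\dist(\cdot,\Gamma)$. We set $\lambda_P=\lambda(\rho(o_P))$, where
\[
\lambda(r)=\lambda_*\min\Big\{\Big(\frac{r_0}r\Big)^{2/5},\ \Big(\frac{r_1}r\Big)^{2/3}\Big\}\qquad\text{for }r\ge r_0 .
\]
If $P$ and $P'$ share a side, then $|o_P-o_{P'}|\le R_P\le\rho(o_P)/10$, so $\lambda_P\le2\lambda_{P'}$. Let $(v,\bar w)$ be given by Proposition \ref{prop:network}.

\medskip
\emph{\textbf{Step 2. Boundary condition.}}
Take a smooth $\chi$ with values in $[0,1]$ and $|\nabla^j\chi|\les r_0^{-j}$ for $j=1,2$. We ask that $\chi=0$ where $\dist(\cdot,\Gamma)\le r_0$ and $\chi=1$ outside $Z=\{\dist(\cdot,\Gamma)<2r_0\}$. We define
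\[
u=\tfrac12\chi\,(x-v),\qquad w=\chi\bar w .
\]
The tiles which meet $Z$ have $R_P\sim r_0$ and $\lambda_P\sim1$. By \eqref{e:pointwise}, we thus have $|\nabla u|+|\nabla w|\les1$ and $|\nabla^2w|\les|\nabla^2\bar w|+r_0^{-1}$ in $Z$. By \eqref{e:mink}, $|Z|\les r_0^{2-\alpha}$.

\medskip
\emph{\textbf{Step 3. Summation over the scales.}}
Let $\eps\in[\sigma,D]$. The tiles which meet $\Omega_\eps$ satisfy $\rho(o_P)\le C\eps$. For $r_0\le r\le C\eps$, those with $r\le\rho(o_P)<2r$ have area of order $r^2$ and lie within distance $3r$ of $\Gamma$. By \eqref{e:mink}, their number is at most of order $r^{-\alpha}$. Step 2 and \eqref{e:tile} therefore give
\[
E(u,w;\Omega_\eps)\les r_0^{2-\alpha}+\sigma^2r_0^{-\alpha}+\sum_r r^{-\alpha}\Big(r^2\lambda(r)^3+\frac{\sigma^2}{\lambda(r)^2}+\gamma r^2\lambda(r)\Big),
\]
where $r$ runs over the numbers $2^jr_0\le C\eps$ with $j\ge0$. We use $1\le\alpha<4/3$ and \eqref{e:r1} to sum the geometric series:
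\begin{align*}
\sum_rr^{2-\alpha}\lambda(r)^3&\les r_0^{6/5}\sum_rr^{4/5-\alpha}\les r_0^{2-\alpha},\\
\sigma^2\sum_rr^{-\alpha}\lambda(r)^{-2}&\les\sigma^2r_0^{-4/5}\sum_rr^{4/5-\alpha}+\sigma^2r_1^{-4/3}\sum_rr^{4/3-\alpha}\les\sigma^2r_0^{-\alpha}+(\sigma\gamma)^{2/3}\eps^{4/3-\alpha},\\
\gamma\sum_rr^{2-\alpha}\lambda(r)&\les\gamma r_1^{2/3}\sum_rr^{4/3-\alpha}\les(\sigma\gamma)^{2/3}\eps^{4/3-\alpha}.
\end{align*}
We always have $r_0^{2-\alpha}\le\sigma^{2-\alpha}$. If $r_0=\sigma$, then also $\sigma^2r_0^{-\alpha}=\sigma^{2-\alpha}$. Otherwise $r_0=r_1\le\eps$, and
\[
\sigma^2r_0^{-\alpha}=(\sigma\gamma)^{2/3}r_1^{4/3-\alpha}\le(\sigma\gamma)^{2/3}\eps^{4/3-\alpha}.
\]
This completes the proof.
\end{proof}

\section{Local scaling laws: the lower bound}\label{sec:lower}
It remains to prove Theorem \ref{thm:lower}. In this section all constants may depend on $\Omega$ and $\Gamma$.

In suitable orthonormal coordinates $(s,y)$, the set $\Gamma$ contains the graph of a $\Lambda$-Lipschitz function $\psi$ over an interval $I$, and $\Omega$ contains a region of fixed height above this graph. Let $H=10(1+\Lambda)$. For $s_0$ in the middle half of $I$ and $r$ below a small constant $r_*$, the set
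\[
U_r(s_0)=\{(s,y):|s-s_0|<2r,\ \psi(s)<y<\psi(s_0)+(H+1)r\}
\]
is contained in $\Omega$.

\subsection{Rigidity near the clamped boundary}
\begin{lemma}\label{lem:rigid}
There is $c>0$ with the following property. For $(u,w)\in\A$, $v=x-2u$ and $U=U_r(s_0)$, let
\[
\mathsf S=\int_U|S(v,w)|^2,\qquad\mathsf B=\int_U|\nabla^2w|^2,\qquad\mathsf A=|U\cap\{w>0\}| .
\]
If $\mathsf S\le cr^2$, then $\mathsf B\ges1$ and $\mathsf A^2\mathsf B\ges r^4$.
\end{lemma}
\begin{proof}
We translate $x$ and $v$ by the same vector, and divide $x$, $v$ and $w$ by $r$. We may thus assume that $s_0=\psi(0)=0$ and $r=1$.

\medskip
\emph{\textbf{Step 1. Five good segments.}}
Choose four points independently. The points $x_1$ and $x_2$ lie on the graph, with abscissas uniformly distributed in $(-2,-1)$ and $(1,2)$. The points $x_3$ and $x_4$ are uniformly distributed in $(-2,-1)\times(H,H+1)$ and $(1,2)\times(H,H+1)$. Any three of the four points span a triangle of area comparable to $1$. Let $X$ be the union of the five open segments which join them, leaving out $(x_1,x_2)$. The segments which start on the graph rise by at least $10+8\Lambda$ over a horizontal distance of at most $4$. Hence $X\subset U$.

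We claim that for every Borel function $h\ge0$,
\begin{equation}\label{e:average}
\mathbb E\int_Xh\,d\mathcal H^1\les\int_Uh .
\end{equation}
For a half-segment adjacent to $x_3$ or $x_4$, we fix the other endpoint and change variables by a dilation of ratio at least $1/2$. For a half-segment adjacent to the graph, we fix the upper endpoint $x_j$. On $\{0<\tau<1/2\}$, the map $(s,\tau)\mapsto(1-\tau)(s,\psi(s))+\tau x_j$ is injective, because the segments are steeper than the graph. Its Jacobian is at least $5$. This proves \eqref{e:average}.

By \eqref{e:average} and smooth approximation, almost surely the restrictions of $v$ and $w$ to each segment are in $H^1$ and $H^2$ respectively. Moreover, the values of $v$ at common endpoints agree, and $v(x_1)=x_1$, $v(x_2)=x_2$. Since $\nabla w=0$ on the graph, we also have $\int_U|\nabla w|^2\les\mathsf B$. By Markov's inequality we can fix the points so that
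\begin{equation}\label{e:good}
\int_X|S(v,w)|\les\mathsf S^{1/2},\qquad\int_X\big(|\nabla w|^2+|\nabla^2w|^2\big)\les\mathsf B,\qquad\mathcal H^1(X\cap\{w>0\})\les\mathsf A .
\end{equation}

\medskip
\emph{\textbf{Step 2. Some segment must buckle.}}
There are numbers $\theta_i$ with $|\theta_i|\sim1$, $\sum_i\theta_i=0$ and $\sum_i\theta_ix_i=0$, namely the suitably signed areas of the four triangles. Let $q_{ij}=(v(x_i)-v(x_j))\cdot(x_i-x_j)$. Expanding the products, we find
\[
\sum_{i<j}\theta_i\theta_jq_{ij}=0 .
\]
The boundary condition gives $q_{12}=|x_1-x_2|^2\ge4$. On each of the other five segments, let $\nu$ be the unit tangent and $w'=\partial_\nu w$. Then
\[
q_{ij}=|x_i-x_j|\int_{(x_i,x_j)}\big(w'^2-\nu\cdot S(v,w)\nu\big).
\]
If $c$ is small, \eqref{e:good} therefore implies $\int_Xw'^2\ges1$. In particular $\mathsf B\ges1$.

\medskip
\emph{\textbf{Step 3. Conclusion.}}
Since $\mathsf B\ges1$, we may assume that $\mathsf A$ is small. By \eqref{e:good}, $w$ then vanishes at an interior point of each of the five segments. Let $J$ be a component of $\{w>0\}$ in one of them. It has an endpoint in the interior of the segment. At this point $w=0$, and also $w'=0$ because $w\ge0$. Hence $\int_Jw'^2\le|J|^2\int_Jw''^2$. Summing over $J$ and using \eqref{e:good}, we obtain $1\les\mathsf A^2\mathsf B$.
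\end{proof}

\subsection{Energy in boundary layers}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Estimate \eqref{e:product} is Lemma \ref{lem:rigid} with $r=r_*$. For $r\le r_*$, the same lemma and the inequality $\sigma^2\mathsf B+\gamma\mathsf A\ge(\sigma\gamma)^{2/3}(\mathsf A^2\mathsf B)^{1/3}$ give
\[
E(u,w;U_r(s_0))\ges\min\{r^2,\ \sigma^2+(\sigma\gamma)^{2/3}r^{4/3}\}.
\]
There is a constant $c'>0$ such that for $r\le c'\eps$, the layer $\Omega_\eps$ contains at least $c'/r$ disjoint sets of this form. For such $r$ we thus have
\[
E(u,w;\Omega_\eps)\ges\min\Big\{r,\ \frac{\sigma^2}r+(\sigma\gamma)^{2/3}r^{1/3}\Big\}.
\]
The choice $r=c'\min\{\sigma,\eps\}$ gives the lower bound $\min\{\eps,\sigma\}$. The choice $r=c'\eps$ gives $\min\{\eps,(\sigma\gamma)^{2/3}\eps^{1/3}\}$. Adding the two proves \eqref{e:lower}.
\end{proof}

\end{document}
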